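\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{A checkerboard grading and Khovanov homology in $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyle and Spyropoulos showed that the mod 2 Khovanov homology of a non-split, non-local alternating link in $\RP^3$ occupies exactly four diagonals and carries the same information as the Jones polynomial and the two signatures. We give a short proof by a single induction on crossings, using a grading built from the Euler characteristic of the white part of a resolution. No Tutte polynomial, spanning tree complex or spectral sequence is needed.
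\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Lee \cite{Lee}, the Khovanov homology \cite{Kho} of a non-split alternating link in $S^3$ lies on two diagonals, whose position is given by the signature. Asaeda, Przytycki and Sikora \cite{APS} extended Khovanov homology to links in $\RP^3$ with coefficients in $\F := \Z/2\Z$, and there the picture doubles. For example, the knot $K = 3_1$ of Drobotukhina's table has Jones polynomial
\[
J_K(t) = (t^{\frac12} - t^{-\frac12}) + (1 - t^{-1} + t^{-2}),
\]
and its homology, computed in \cite{BS}, is as follows.
\[
\begin{array}{|c||c|c|c|c|}
\hline
j-2i & i=-2 & i=-1 & i=0 & i=1\\
\hline\hline
1 & \F & \F & \F & \\ \hline
0 & & & \F & \F \\ \hline
-1 & \F & \F & \F & \\ \hline
-2 & & & \F & \F \\ \hline
\end{array}
\]
Each bracket of $J_K$ accounts for one pair of diagonals.

All links in this article are oriented and nullhomologous. A link is \emph{non-local} if no 3-ball contains it. A non-local alternating link $L$ has two signatures $\sigma_\pm = \sigma_\pm(L)$, one from each checkerboard surface (see \S\ref{ss:sig}). We write $J_L^\pm$ for the part of $J_L$ with exponents in $\frac12\sigma_\pm + \Z$. Our purpose is to give a simpler proof of the main theorem of Boyle and Spyropoulos.

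\begin{theorem}[{\cite[Theorem 1.1]{BS}}]
\label{thm:main}
Let $L \subset \RP^3$ be a non-split, non-local alternating link. Then $\Kh(L;\F)$ is nonzero on exactly four diagonals, namely $j-2i = -\sigma_+ \pm 1$ and $j - 2i = -\sigma_- \pm 1$. Moreover, $\Kh(L;\F)$ and the data $\{J_L = J_L^+ + J_L^-,\, \sigma_+,\, \sigma_-\}$ determine each other. Explicitly, if $J_L(t) = \sum_j a_j t^{j/2}$, then
\begin{equation}
\label{eq:poincare}
\sum_{i,j} \dim \Kh^{i,j}(L;\F)\, u^i q^j = (q+q^{-1}) \sum_{\sigma \in \{\sigma_+,\sigma_-\}} \ \sum_{i \in \Z} \abs{a_{2i-\sigma}}\, u^i q^{2i-\sigma}.
\end{equation}
\end{theorem}

The idea is that a separating circle in $\RP^2$ has a disk on one side and a M\"obius band on the other, so its white side has Euler characteristic $1$ or $0$. We express the diagonal grading through the Euler characteristic of the white part of a resolution. In that form it passes through the skein sequence with no shifts, and an induction shows that the reduced homology of a connected alternating diagram lives in the same two gradings, $0$ and $1$, as that of a circle (Proposition \ref{prop:count}).

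\subsection{Relation to earlier proofs}

The proof in \cite{BS} expands the Kauffman bracket over the spanning trees of both Tait graphs, using the edge activities of the myopic Tutte polynomial. It then matches the trees with twisted unknots, and adapts the spanning tree complex and spectral sequence of Champanerkar--Kofman \cite{CK}. Proposition \ref{prop:count} replaces all of these steps. The only facts about Khovanov homology that we import for Theorem \ref{thm:main} are that $d^2=0$ and that the homology is a link invariant.

Induction along the skein sequence is Lee's method \cite{Lee}. It was streamlined in \cite{AP, MO}, and Karimi \cite{Kar} applied it to alternating virtual links, which also have two signatures. From Wehrli \cite{Weh} we take the idea of counting one-circle resolutions, and of asking at each crossing whether both resolutions are connected. Manturov \cite[Theorem 3 and Remark 2]{Man} used Wehrli's spanning tree model to bound homological width by the genus of a possibly non-orientable surface. For $\RP^2$, his bound corresponds to the ``at most four diagonals'' part of Theorem \ref{thm:main}. Chen \cite{Che} also keeps track of the disk and M\"obius sides of the circles in a resolution. Our two background lemmas adapt arguments of Gordon--Litherland \cite{GL} and Shumakovitch \cite{Shu}, and we prove both.

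What we add is the grading of Definition \ref{def:grading}, together with the use of the exact sequence \eqref{eq:ses}, a mod 2 form of the algebra behind Reidemeister I invariance. With these, the induction works at an arbitrary crossing. It never has to reduce or orient the smaller diagrams, compute their signatures, or ask whether they are local.

\subsection{Two points about the statement}

The hypothesis ``non-split'' is not printed in \cite[Theorem 1.1]{BS}, but it is assumed in the proof there, and it is necessary: adding a distant unknot to $K$ produces six diagonals. The equivalence of data does remain true for split links, as we show in the final remark.

We define the signatures by the Gordon--Litherland pairing, which was developed in $\RP^3$ by Marshall-Milne \cite{MM}, the reference given for them in \cite{BS}. A remark in \S\ref{ss:sig} compares this with the Goeritz matrices of \cite{BS}.

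\subsection*{Article outline}

\begin{itemize}
\item In \S\ref{s:background}, we fix conventions, compute the two signatures, and pass to reduced homology.
\item In \S\ref{s:main}, we define the checkerboard grading, carry out the induction, and deduce Theorem \ref{thm:main}.
\end{itemize}

\section{Background}
\label{s:background}

\subsection{Alternating diagrams and the Jones polynomial}
\label{ss:diagrams}

The complement of a point in $\RP^3$ is an interval bundle over $\RP^2$, so a link $L$ has a diagram $D \subset \RP^2$. Let $n = n_+ + n_-$ count its positive and negative crossings. Each crossing has an $A$- and a $B$-resolution, and the oriented resolution is $A$ exactly at the positive crossings. For $\bv \in \{A,B\}^n$, let $D_\bv$ be the corresponding complete resolution, $\ell(\bv)$ its number of circles, and $\abs{\bv}$ the number of $B$'s. Drobotukhina's Jones polynomial \cite{Dro} is
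\begin{equation}
\label{eq:jones}
J_L(t) = (-1)^{n_-} q^{n_+ - 2n_-} \sum_{\bv} (-q)^{\abs{\bv}} (q+q^{-1})^{\ell(\bv) - 1}, \qquad q = -t^{\frac12}.
\end{equation}

Since $L$ is nullhomologous, the faces of $D$ can be checkerboard colored. Call a coloring \emph{positive} if, at every crossing, the $A$-resolution joins the two black corners, so that the $B$-resolution joins the two white ones. Resolving a crossing of a positively colored diagram gives another positively colored diagram.

A diagram is \emph{alternating} if each arc between consecutive crossings joins an overpass to an underpass, when the interval bundle is trivialized along that arc. This is the definition in \cite{Dro, BS}, because in the disk model over and under are exchanged at each passage through the boundary. As in the plane, it says that the $A$-resolutions at the two ends of an arc join corners of the same color. So a connected alternating diagram has a positive coloring.

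\subsection{Signatures of alternating links}
\label{ss:sig}

The faces of one color, joined by a half-twisted band at each crossing, form a spanning surface $F$ for $L$. Its \emph{Tait graph} has a vertex for each of these faces and an edge for each crossing. Put $\mu(c) = 1$ if the $A$-resolution at $c$ joins the corners belonging to $F$, and $\mu(c) = -1$ otherwise. Say that $c$ has \emph{type II} if the oriented resolution joins those corners. The Gordon--Litherland pairing on $H_1(F)$ is $\mathcal{G}_F(\alpha,\beta) = \lk(\alpha, \tau\beta)$, where $\tau\beta$ is $\beta$ pushed off $F$ in both normal directions, and the associated signature is
\[
\sigma_F = \mathrm{sig}(\mathcal{G}_F) - \sum_{c \text{ of type II}} \mu(c).
\]
For a positively colored diagram, $\sigma_+$ comes from the black surface $F_+$, and $\sigma_-$ from the white surface $F_-$.

\begin{lemma}
\label{lem:sig}
Let $D$ be a connected, positively colored diagram of a non-local link, with $w$ white faces. Then every face is a disk, $\sigma_+ = w - n_+$, and $\sigma_- = \sigma_+ - 1$.
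\end{lemma}

\begin{proof}
Each boundary circle of a regular neighborhood of $D$ is two-sided, so it bounds a disk in $\RP^2$. This disk cannot contain $D$, as the link is non-local, so it misses the connected set $D$. Hence all faces are disks. If $b$ of them are black, then $n - 2n + b + w = \chi(\RP^2) = 1$. The surfaces $F_\pm$ deformation retract to their Tait graphs, which are connected. Therefore $H_1(F_+)$ has rank $n - b + 1 = w$, and $H_1(F_-)$ has rank $b$.

A linking number in $\RP^3$ is half the signed count of crossings between the two curves, as one sees by lifting to $S^3$, which doubles both quantities. Where $\alpha$ meets $\beta$ inside a face, the two strands of $\tau\beta$ pass over and under $\alpha$, and these crossings cancel. In the band at $c$, a strand of $\alpha$ and a strand of $\beta$ give two crossings of $\alpha$ with $\tau\beta$. Both have sign $\mu(c)$ if the strands run in the same direction, and $-\mu(c)$ if not. So, as in \cite{GL},
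\begin{equation}
\label{eq:gl}
\mathcal{G}_F(\alpha,\beta) = \sum_c \mu(c)\, \alpha_c \beta_c,
\end{equation}
where $\alpha_c$ is the algebraic number of times that $\alpha$ runs along the band at $c$.

Thus $F_+$ is positive definite and $F_-$ is negative definite. The type II crossings are the positive ones for $F_+$ and the negative ones for $F_-$. We get $\sigma_+ = w - n_+$ and $\sigma_- = -b + n_-$, which differ by $b + w - n = 1$.
\end{proof}

\begin{remark}
In \cite{BS}, $\mathcal{G}_F$ is presented by a Goeritz matrix indexed by the regions of the other color in the disk model, that is, by the Goeritz matrix of a planar closure of $D$. When $D$ has four endpoints on the boundary of the disk, as in the examples there, the closure has the same signed Tait graph as $F$, so by \eqref{eq:gl} the matrix represents $\mathcal{G}_F$. With more endpoints one must use $\mathcal{G}_F$ itself, since the signature of the matrix depends on the position of the boundary. For instance, pushing one side of the bigon of the two-crossing knot through the boundary changes the matrix $\pm(2)$ into $\pm I_2$ and leaves the type II term unchanged.

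Our $J_L^\pm$ also agree with the summands of \cite{BS}. Those have exponents in $k_\pm + \Z$, where $4k_+ = 3(n_+ - n_-) + n - 2(b-1)$ and $k_- = k_+ - \frac12$. By Lemma \ref{lem:sig}, $k_\pm = \frac12 \sigma_\pm + n_+ - n_-$.
\end{remark}

\subsection{The mod 2 Khovanov complex}
\label{ss:kh}

Let $V = \F[X]/(X^2)$, with multiplication $m$ and with comultiplication
\[
\Delta(1) = 1 \otimes X + X \otimes 1, \qquad \Delta(X) = X \otimes X.
\]
A generator $y$ of $C(D)$ is a resolution $D_\bv$ with each circle labeled $1$ or $X$. Switching the resolution at one crossing induces a \emph{saddle map}, which is $m$ if two circles merge, $\Delta$ if one splits, and zero if the number of circles is unchanged. The differential $d$ is the sum of all saddle maps from $A$ to $B$. Writing $\deg y = \#\{\text{labels } 1\} - \#\{\text{labels } X\}$, the gradings are
\begin{equation}
\label{eq:ij}
i = \abs{\bv} - n_-, \qquad j = \deg y + \abs{\bv} + n_+ - 2n_-.
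\end{equation}
Every saddle map lowers $\deg$ by one. By \cite{APS}, $d^2 = 0$ for every diagram, which means that saddle maps at different crossings commute, and the homology $\Kh(L) = \Kh(L;\F)$ is a link invariant.

Now mark a point of $D$ away from the crossings. The \emph{reduced complex} $\rC(D)$ is spanned by the generators whose marked circle is labeled $X$; all saddle maps preserve this condition. In $\rC(D)$ we leave the marked circle out of the count defining $\deg$. Comparing \eqref{eq:jones} with \eqref{eq:ij}, its homology satisfies
\begin{equation}
\label{eq:euler}
\sum_{i,j} (-1)^i q^j \dim \rKh^{i,j}(D) = J_L(t), \qquad q = -t^{\frac12}.
\end{equation}

\begin{lemma}[Cf.\ \cite{Shu}]
\label{lem:split}
$\Kh^{i,j}(L) \cong \rKh^{i,j+1}(D) \oplus \rKh^{i,j-1}(D)$.
\end{lemma}

\begin{proof}
Let $x$ multiply the label of the marked circle by $X$. Let $\nu$ send a generator to the sum of all generators obtained from it by changing one $X$ to $1$. Over $\F$ both maps commute with $m$ and $\Delta$, hence with $d$. We have $\ker x = \operatorname{im} x = \rC(D)$, and $x\nu$ is the identity on $\rC(D)$. So $C(D) = \rC(D) \oplus \nu\rC(D)$ is a sum of two copies of $\rC(D)$, with $j$ shifted by $-1$ and $+1$ respectively.
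\end{proof}

\section{One-circle resolutions and Khovanov homology}
\label{s:main}

\subsection{The checkerboard grading}

For a positively colored diagram $D$, let $W(D)$ be the union of its open white faces. An $A$-resolution does not change the topology of $W$, while a $B$-resolution attaches a band to it. Hence
\begin{equation}
\label{eq:chi}
\chi(W(D_\bv)) = \chi(W(D)) - \abs{\bv}.
\end{equation}

\begin{definition}
\label{def:grading}
The \emph{checkerboard grading} of a generator $y$ of $\rC(D)$ at the resolution $D_\bv$ is
\[
g(y) = \deg y + \chi(W(D_\bv)).
\]
\end{definition}

This number depends only on the colored, labeled circles, and not on the diagram they came from. By \eqref{eq:chi}, a saddle map from $A$ to $B$ lowers $g$ by $2$, and a saddle map from $B$ to $A$ preserves $g$.

Let $\rH_k(D)$ be the homology of $\rC(D)$ in grading $g = k$. Let $N_k(D)$ be the number of $\bv$ for which $D_\bv$ is a single circle and $\chi(W(D_\bv)) = k$. The white side of such a circle is a M\"obius band or a disk, so $N_k(D) = 0$ unless $k \in \{0,1\}$.

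\begin{proposition}
\label{prop:count}
If $D \subset \RP^2$ is a connected, positively colored diagram, then $\dim \rH_k(D) = N_k(D)$ for all $k$. In particular, $\rH_k(D) = 0$ unless $k \in \{0,1\}$.
\end{proposition}

\begin{proof}
We induct on the number of crossings. If there are none, then $D$ is a circle and $\rC(D)$ has one generator, in grading $\chi(W(D))$.

Otherwise, resolve any crossing to get $D_A$ and $D_B$. Clearly $N_k(D) = N_k(D_A) + N_k(D_B)$. The saddle maps at this crossing give chain maps
\[
f \colon \rC(D_A) \to \rC(D_B) \qquad \text{and} \qquad h \colon \rC(D_B) \to \rC(D_A)
\]
of $g$-degrees $-2$ and $0$. (The map $h$ is the map $f$ of the diagram with this crossing changed.) The complex $\rC(D)$ is the mapping cone of $f$, and it equals $\rC(D_A) \oplus \rC(D_B)$ as a $g$-graded vector space.

\medskip
\noindent\textit{Case I: $D_A$ and $D_B$ are both connected.} By induction their homologies lie in gradings $0$ and $1$. Since $f$ has degree $-2$, it vanishes on homology. So $\rH_k(D) \cong \rH_k(D_A) \oplus \rH_k(D_B)$, which has dimension $N_k(D)$.

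\medskip
\noindent\textit{Case II: one of them is disconnected.} Call it $D''$, and call the other $D'$. Since $D$ is connected, $D''$ has two components, each containing one of the two arcs that replace the crossing. In every resolution of $D''$ these arcs lie on different circles, which the saddle merges. Hence $N_k(D'') = 0$, the diagram $D'$ is connected, and $f$ and $h$, in some order, form a sequence
\begin{equation}
\label{eq:ses}
0 \longrightarrow \rC(D') \xrightarrow{\ \Delta\ } \rC(D'') \xrightarrow{\ m\ } \rC(D') \longrightarrow 0.
\end{equation}
This is exact, as we can check one resolution at a time. The map $\Delta$ is injective, $m$ is surjective, and over $\F$,
\[
\ker m = \langle 1 \otimes X + X \otimes 1,\ X \otimes X \rangle = \operatorname{im} \Delta.
\]
If one of the two circles is marked, the sequence restricts to $0 \to \langle X \rangle \to \langle X \otimes X, X \otimes 1 \rangle \to \langle X \rangle \to 0$, which is also exact.

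If $D'' = D_A$, then $f = m$ is surjective, so its cone has the homology of $\ker f$, and $h = \Delta$ identifies $\rC(D')$ with $\ker f$. If $D'' = D_B$, then $f = \Delta$ is injective, so its cone has the homology of $\operatorname{coker} f$, and $h = m$ identifies $\operatorname{coker} f$ with $\rC(D')$. Since $h$ preserves $g$, either way $\rH_k(D) \cong \rH_k(D')$. By induction this has dimension $N_k(D') = N_k(D)$.
\end{proof}

\begin{example}
The three-crossing diagram of $K$ has $w = 2$ and $n_+ = 1$, so $\sigma_+ = 1$ and $\sigma_- = 0$. Five of its resolutions are single circles: three with $\abs{\bv} = 1$ and two with $\abs{\bv} = 2$. Thus $N_1 = 3$ and $N_0 = 2$, which are the numbers of entries in the rows of the table in the introduction.
\end{example}

\subsection{The four diagonals}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be an alternating diagram of $L$. It is connected because $L$ is non-split; give it a positive coloring. By Lemma \ref{lem:sig} its faces are disks, so $\chi(W(D)) = w = \sigma_+ + n_+$. Then \eqref{eq:ij} and \eqref{eq:chi} give
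\[
g = j - 2i + \sigma_+.
\]
By Proposition \ref{prop:count}, $\rKh(D)$ lies on the diagonals $j - 2i = -\sigma_+$ and $j - 2i = 1 - \sigma_+ = -\sigma_-$, where it has total dimensions $N_0(D)$ and $N_1(D)$.

Both numbers are positive. Indeed, choose a color and a spanning tree of its Tait graph. Resolve $D$ so as to join the corners of that color at the edges of the tree and nowhere else. That color then fills a single disk, so the resolution is one circle. It is counted by $N_1$ if the color is white, and by $N_0$ if it is black. By Lemma \ref{lem:split}, $\Kh(L)$ is therefore nonzero on exactly the diagonals $-\sigma_+ \pm 1$ and $-\sigma_- \pm 1$, which are four consecutive integers.

As $\sigma_+$ and $\sigma_-$ have opposite parity, for each $j$ there is exactly one $i$ with $j - 2i \in \{-\sigma_+, -\sigma_-\}$. So nothing cancels in \eqref{eq:euler}, and $\dim \rKh^{i,j}(D) = \abs{a_j}$ for that $i$. With Lemma \ref{lem:split}, this proves \eqref{eq:poincare}.

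Conversely, the graded Euler characteristic of $\Kh(L)$ is $(q+q^{-1})J_L$, its lowest diagonal is $-\sigma_+ - 1$, and its highest is $-\sigma_- + 1$. So $\Kh(L)$ determines $J_L$ and $\sigma_\pm$, and hence $J_L^\pm$.
\end{proof}

\begin{remark}
Suppose instead that an alternating diagram of a non-local link $L$ has $r+1$ connected components. Any two one-sided curves in $\RP^2$ meet, so all but one of the components lie in disks and represent non-split alternating links in $S^3$. The reduced homology over $\F$ of such a link lies on the single diagonal $j - 2i = -\sigma$ \cite[Theorem 1]{MO}. The complex $C(D)$ is the tensor product of those of the components, and signatures add by \eqref{eq:gl}. So the Poincar\'e polynomial of $\Kh(L)$ is $(q+q^{-1})^{r+1} P(u,q)$, where $P$ has nonnegative coefficients and occupies exactly the two adjacent diagonals $-\sigma_\pm(L)$. In particular $\Kh(L)$ occupies $2r+4$ diagonals.

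We have $J_L = (q+q^{-1})^r P(-1,q)$. At $q = \sqrt{-1}$, one diagonal contributes a nonzero real number to $P(-1,q)$ and the other an imaginary number. So $r$ is the order of vanishing of $J_L$ at this point. Knowing $r$, we conclude as above that $\Kh(L)$ and $\{J_L, \sigma_+, \sigma_-\}$ determine each other.
\end{remark}

\end{document}
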